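\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title{Closure of the Constraint Algebra in Causal Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The constraint algebra of de Broglie--Bohm quantum gravity in Ashtekar variables is computed exactly, and the quantum potentials for which it closes are classified. No locality, factor ordering or regulator is assumed. For nondegenerate fields, two evolutions commute up to an evolution, a diffeomorphism and a gauge transformation if and only if $Q=q(S)\det B$, where $S$ is the phase of the wavefunctional and $B$ is the magnetic field. The constraints are first class if and only if $q$ is constant. The corresponding closure theorem is also proved in the metric variables.
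\end{abstract}

\section{Introduction}

In the causal interpretation of quantum mechanics \cite{Bohm}, the Hamiltonian constraint of gravity acquires a quantum potential $Q$. Shojai and Shojai studied the resulting algebra, first in the old (metric) variables \cite{SSold} and then in the new variables of Ashtekar \cite{Ashtekar,SS}. They found, by a formal calculation, that the bracket of the quantum Hamiltonian with itself vanishes on the quantum trajectories. Pinto-Neto and Santini obtained the same result in the old variables \cite{PS2}.

This vanishing holds for every wavefunctional, and it does not decide whether the trajectories depend on the slicing. It has been argued that in general they do \cite{Shtanov,PS1,DS}. The sharpest statements known to us concern the algebra on the whole phase space of the old variables. Pinto-Neto and Santini \cite{PS1} used the theorem of Hojman, Kucha\v r and Teitelboim \cite{HKT} to list the potentials that reproduce Dirac's algebra. They also exhibited nonlocal potentials, of the form $\gamma(S)$ times the classical one, which do not. Farkas and Martinec \cite{FM} allowed nonlocal potentials and an unknown algebra. Under simplifying assumptions on the structure functions, they showed that only Einstein's and ultralocal gravity are first class. In the new variables, many first class deformations of the Hamiltonian are known \cite{Bengtsson,Peldan,Krasnov}.

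A causal theory, however, uses only one momentum for each configuration, namely the gradient of $S$. Its evolution can therefore be independent of the slicing even when its constraints are not first class, and the theorems above do not say when this happens. Here we answer this question for vacuum gravity with nondegenerate fields.

We first compute the bracket exactly. We then prove that the evolution is independent of the slicing, in the infinitesimal sense of Teitelboim \cite{Teitelboim}, exactly when $Q=q(S)\det B$ (Theorem~\ref{T1}). The structure functions are arbitrary, and the test can generically be made at a single connection. The constraints are first class exactly when $q$ is constant (Theorem~\ref{T2}). Finally we treat the old variables (Theorem~\ref{T3}). There the potentials of \cite{PS1}, multiplied by a function of $S$, turn out to be the only ones.

\section{Causal dynamics in the connection representation}

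Let $\Sigma$ be a closed, connected, oriented three--manifold. All fields are smooth. They are real in the Riemannian theory. In the complexified self--dual theory the fields and the smearing functions are complex, and functionals are holomorphic. The arguments are the same in both cases. We absorb the constant factors of $i$ used in \cite{SS}, so that $A^i_a$ and $E^a_i$ are canonically conjugate, and we do not impose reality conditions. The constraints are
\begin{gather}
G(\lambda)=\int E^a_iD_a\lambda^i,\qquad
C(\xi)=\int \xi^bE^a_iF^i_{ab},\nonumber\\
H(N)=\frac12\int N\epsilon^{ijk}E^a_iE^b_jF^k_{ab},
\end{gather}
where the lapse $N$ has density weight $-1$. We write $F^i_{ab}=\epsilon_{abc}B^c_i$, $b=\det B$ and $\cB(N)=\int Nb$.

For a wavefunctional $\Psi=Re^{iS/\hbar}$, the guidance relation is $E=E[A]:=\delta S/\delta A$. The quantum Hamilton--Jacobi equation reads
\begin{equation}\label{HJ}
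H_Q(N):=H(N)+\int NQ=0\qquad\text{at } E=E[A].
\end{equation}
An ordering and a regulator are needed to express $Q$ through $R$, but not to express it through $S$. Following \cite{PS1}, we take (\ref{HJ}) as the definition of $Q$. Our only assumptions are the following, on a connected set $\cU$ of connections that is open in the $C^\infty$ topology.
\begin{itemize}
\item $S$ is invariant under infinitesimal gauge transformations and diffeomorphisms.
\item $E[A]$ is a smooth field and depends smoothly on $A$, in the sense that all directional derivatives exist and are continuous.
\item $\det B$ and $\det E[A]$ vanish nowhere on $\Sigma$.
\end{itemize}

It is convenient to use $B$ as a frame, as in \cite{CDJ}. For $3\times3$ matrices put
\[
y\cdot z=y_{ij}z_{ij},\qquad \Gamma y=(\tr y)\mathbf 1-y^T,\qquad \sigma(y)=\tfrac12\,y\cdot\Gamma y .
\]
The map $\Gamma$ is self--adjoint, and $\Gamma^{-1}y=\frac12(\tr y)\mathbf 1-y$ on symmetric matrices. Define matrix fields $P$ and $z$ by
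\[
E[A]^a_i=P_{ij}B^a_j,\qquad E^a_i=(P_{ij}+z_{ij})B^a_j ,
\]
so that the guidance relation is $z=0$. Put $(\dv y)_i=D_a(y_{ij}B^a_j)$. The invariance of $S$ says that $P$ is symmetric and $\dv P=0$. The constraint $C$ vanishes when $z$ is symmetric. The density of $H$ is $b\,\sigma(P+z)$. Hence, with $X=\Gamma P$,
\begin{equation}\label{HQ}
Q=qb,\qquad q=-\sigma(P),\qquad H_Q(N)=\int Nb\,\big(X\cdot z+\sigma(z)\big).
\end{equation}
The scalar $q$ is a gauge invariant and possibly nonlocal functional of $A$. The matrix $X$ vanishes nowhere.

A variation $\eta$ of $A$ is represented by the matrix $\hat\eta_{ij}=\eta^i_aB^a_j$. Three kinds of variation occur.
\begin{itemize}
\item The evolution $v_N=\delta H(N)/\delta E$, taken at $z=0$, has matrix $NbX$.
\item The covariant diffeomorphisms $(\iota_\xi F)^i_a=\xi^bF^i_{ba}$ give exactly the antisymmetric matrix fields.
\item A gauge transformation $D\lambda$ has matrix $B^a_jD_a\lambda_i$. We call its symmetric part $\cD\lambda$.
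\end{itemize}
The quantum trajectories solve $\dot A=v_N+\iota_\xi F+D\lambda$.

If the connections reached with different lapses are slices of one four--dimensional field, then the commutator of two evolutions must again be a displacement of the slice. This is the path independence condition of \cite{Teitelboim}, and we adopt its weakest form. We say that the algebra \emph{closes at $A$} if for all $N,M$ there are smooth $N',\zeta,\lambda$ such that
\begin{equation}\label{def}
[v_N,v_M]:=\delta_{v_N}v_M-\delta_{v_M}v_N=v_{N'}+\iota_\zeta F+D\lambda\qquad\text{at }A .
\end{equation}
Nothing is assumed about how $N',\zeta,\lambda$ depend on $N,M,A$. The algebra closes \emph{tangentially} if one can always take $N'=0$, as in Dirac's algebra.

\section{Exact constraints algebra}

The brackets involving $G$ and $C$ keep their classical form because $Q$ is a gauge invariant density \cite{SS}. Only the bracket of two Hamiltonians has to be found.

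Let $E'$ be the derivative of $E[A]$. It is the Hessian of $S$, so it is symmetric. Varying (\ref{HJ}) therefore gives
\begin{equation}\label{hess}
\frac{\delta H_Q(N)}{\delta A}=-E'(v_N)\qquad\text{at }z=0 .
\end{equation}
In particular $\int NQ$ has a smooth gradient, which depends continuously on $N$. So there is a smooth matrix field $y_N$, linear and continuous in $N$, such that
\begin{equation}
\int Nb\,\delta_\eta q=\int y_N\cdot\hat\eta .
\end{equation}
Since $q$ is a gauge invariant scalar, $\delta_{D\lambda}q=0$ and $\delta_{\iota_\xi F}q=\xi^a\partial_aq$. These two relations give
\begin{equation}\label{ward}
\dv y_N=0,\qquad y_N-y_N^T=N\omega ,
\end{equation}
where $\omega$ does not depend on $N$. It follows that
\begin{equation}
\Omega(N,M)=b\,\Gamma\,(My_N-Ny_M)
\end{equation}
is a symmetric matrix field.

The gradients of $H(N)$ and $\cB(N)$ with respect to $A^k_c$ are both of the form $-D_a(N\epsilon^{ijk}Z^a_iZ^c_j)$, with $Z=E$ and $Z=B$ respectively. The gradient of $\int NQ$ is that of $\cB(Nq)$ at fixed $q$, plus $y_NB$. Apart from the terms in $y_N$ and $y_M$, only the terms with a differentiated lapse survive in the bracket. With $w=N\,dM-M\,dN$, they are
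\[
\int w_a\,(Z^a_lZ^c_m-Z^a_mZ^c_l)\,E^d_lF^m_{cd} ,
\]
with an extra factor $q$ for $Z=B$. Write $C_d=E^c_mF^m_{cd}$. For $Z=E$ the integrand is $w_aE^a_lE^d_lC_d$. For $Z=B$ it is $-w_aB^a_lB^d_lC_d$, because $B^c_mF^m_{cd}=0$. The terms in $y_N$ and $y_M$ add up to $\int\Omega\cdot(P+z)$.

By (\ref{hess}) and the symmetry of $E'$, the whole bracket vanishes at $z=0$. This is the result of \cite{SS}, and it shows that $\int\Omega\cdot P=0$. We arrive at the exact relation
\begin{equation}\label{alg}
\boxed{\ \{H_Q(N),H_Q(M)\}=C(\xi)+\int\Omega(N,M)\cdot z\ }
\end{equation}
where
\begin{equation}\label{xi}
\xi^a=(E^a_iE^c_i-qB^a_iB^c_i)\,(N\partial_cM-M\partial_cN).
\end{equation}

The commutator of two evolutions is given by the \emph{derivative} of (\ref{alg}) at $z=0$. To see this, put $f=H_Q(N)$ and $g=H_Q(M)$, and denote functional derivatives by subscripts. By (\ref{hess}),
\[
\delta_{v_N}v_M=g_{EA}f_E+g_{EE}E'(v_N)=g_{EA}f_E-g_{EE}f_A .
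\]
Antisymmetrizing gives $[v_N,v_M]=-\delta\{f,g\}/\delta E$. So the matrix of $[v_N,v_M]-\iota_\xi F$ is $-\Omega$. Antisymmetric matrices can be absorbed in $\iota_\zeta F$. Thus the algebra closes at $A$ if and only if for all $N,M$
\begin{equation}\label{cl}
\Omega(N,M)=KX+\cD\lambda
\end{equation}
for some smooth $K$ and $\lambda$. Tangential closure means that $K=0$ can be chosen.

\section{Closure on the quantum trajectories}\label{sec:cl}

We solve (\ref{cl}) by inserting rapidly oscillating lapses. In the real theory, all linear and bilinear relations are extended to complex fields.

The dot product on $\CC^3$ is the bilinear one, and $k\odot\lambda=\frac12(k\otimes\lambda+\lambda\otimes k)$. For a symmetric matrix $T$, write $T\sim_pX$ if the quadratic forms $T$ and $X$ are linearly dependent on the plane $p^\perp=\{p\times u:u\in\CC^3\}$. This is a polynomial condition on $T$ and $p$. We use two elementary facts, valid for $X\ne0$.
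\begin{itemize}
\item[(F1)] If $X$ does not vanish on $p^\perp$, then $T\sim_pX$ means $T\in\CC X+p\odot\CC^3$. Indeed, a quadratic form vanishes on $p^\perp$ exactly when it is divisible by $v\cdot p$.
\item[(F2)] If $T\sim_pX$ for all $p$, then $T\in\CC X$. Indeed, any two vectors lie in a common plane, so $T(v,v)/X(v,v)$ is constant.
\end{itemize}
To a real function $\varphi$ we associate $p_j=B^a_j\partial_a\varphi$. At a given point these vectors span $\CC^3$ over $\CC$ and form a real three--dimensional space. A polynomial identity that holds for them therefore holds for all complex $p$.

\begin{lemma}
Let $\Omega$ be a continuous bilinear map that satisfies (\ref{cl}) for all $N,M$. Let $N_\tau,M_\tau$ have all their $C^s$ norms polynomially bounded as $\tau\to\infty$. Suppose that, uniformly near a point $x$,
\begin{equation}\label{osc}
\Omega(N_\tau,M_\tau)=\tau^re^{i\tau\varphi}\big(T+O(1/\tau)\big)+K_\tau X ,
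\end{equation}
where $T$ is smooth and $\varphi$ is real. Then $T\sim_pX$ at $x$. If $K_\tau=0$ and (\ref{cl}) always holds with $K=0$, then $T$ vanishes on $p^\perp$ at $x$.
\end{lemma}

\begin{proof}
We first bound $\lambda$. Let $\mathcal F$ be the Fr\'echet space of pairs $(K,\lambda)$ modulo the closed subspace where $KX+\cD\lambda=0$. Then (\ref{cl}) defines a bilinear map from pairs of lapses to $\mathcal F$. It is separately continuous by the closed graph theorem, and hence jointly continuous \cite[Theorems 2.15 and 2.17]{Rudin}. So for some constants $c_0$ and $s$ we may choose $\lambda$ with
\[
\sup|\lambda|\le c_0\|N\|_{C^s}\|M\|_{C^s}.
\]

There is nothing to prove if $X$ vanishes on $p^\perp$ at $x$. Otherwise the map $\lambda\mapsto p\odot\lambda$ is injective modulo $X$ near $x$. Its transpose $z\mapsto zp$, defined on symmetric $z$ with $z\cdot X=0$, is then onto and has a smooth right inverse. The kernel of this transpose is the rank two bundle that annihilates $\CC X+p\odot\CC^3$.

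Let $z_0$ be a section of the kernel supported near $x$. Solve $i\,z_{j+1}p=\dv z_j$ recursively, with $z_j$ symmetric, $z_j\cdot X=0$ and $\supp z_j\subset\supp z_0$. Then
\begin{equation}\label{test}
z^\tau=e^{-i\tau\varphi}\sum_{j=0}^m\tau^{-j}z_j
\quad\text{satisfies}\quad
z^\tau\cdot X=0,\quad \dv z^\tau=O(|\tau|^{-m}).
\end{equation}
By (\ref{cl}), $\int z^\tau\cdot\Omega=-\int\lambda\cdot\dv z^\tau$, which is $o(\tau^r)$ if $m$ is large. By (\ref{osc}), the same integral equals $\tau^r\big(\int z_0\cdot T+O(1/\tau)\big)$. So $\int z_0\cdot T=0$ for every $z_0$, and therefore $T\in\CC X+p\odot\CC^3$.

For the last statement, repeat the argument without $K$ and without the condition $z\cdot X=0$.
\end{proof}

Now suppose that the algebra closes at $A$.

\paragraph{Step 1: the nonlocal part of the quantum force.}
Fix $N$ and a point $x\notin\supp N$. Take $M_\tau=\chi e^{i\tau\varphi}$, where the cutoff $\chi$ equals $1$ near $x$. Near $x$ we have $\Omega=e^{i\tau\varphi}\,b\,\Gamma y_N$, and $y_N$ is symmetric by (\ref{ward}). The lemma and (F2) give
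\[
y_N=\kappa_NP\qquad\text{outside }\supp N
\]
for a smooth function $\kappa_N$. Since $\dv y_N=\dv P=0$, we get $E[A]^a_i\partial_a\kappa_N=0$. Hence $\kappa_N$ is locally constant.

Let $\eta$ and $\eta'$ vanish near $x$. Let $N$ be supported in a closed coordinate ball around $x$ that misses their supports. The complement of the ball is connected, so $\kappa_N$ is a single number there. Thus $\int Nb\,\delta_\eta q=\kappa_N\delta_\eta S$, and likewise for $\eta'$. As $N$ is arbitrary,
\begin{equation}\label{wedge}
\delta_\eta q(x)\,\delta_{\eta'}S=\delta_{\eta'}q(x)\,\delta_\eta S .
\end{equation}
Choose $\eta'$ with $\delta_{\eta'}S=1$ and put $\kappa(x)=\delta_{\eta'}q(x)$. By (\ref{wedge}) this does not depend on the choice of $\eta'$, so $\kappa$ is a smooth function on $\Sigma$. The linear map
\begin{equation}\label{L}
L\eta=\delta_\eta q-\kappa\,\delta_\eta S
\end{equation}
does not enlarge supports. By Peetre's theorem \cite{Peetre}, such a map between smooth sections of vector bundles on a compact manifold is a differential operator of finite order. Transposing (\ref{L}), we get
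\begin{equation}\label{split}
y_N=\Big(\int Nb\kappa\Big)P+\ell_N ,
\end{equation}
where $N\mapsto\ell_N$ is a differential operator that also obeys (\ref{ward}). The first term of (\ref{split}) contributes only a multiple of $X$ to $\Omega$.

\paragraph{Step 2: the local part.}
Let $O\subset\Sigma$ be the open set where $P$ is not a multiple of $\mathbf 1$. We show that $L=0$ on $O$.

Let $r$ be the order on $O$ of the symmetric part of $\ell_N$, and suppose that $r\ge1$. Choose a point of $O$ where its principal symbol $Y(k)$ is not zero. This symbol is a symmetric matrix, homogeneous of degree $r$ in $k$. The terms of order $r+1$ in $\dv\ell_N=0$ give
\begin{equation}\label{s1}
Y(k)k=0 .
\end{equation}
Apply the lemma to $N_\tau=\chi e^{i\tau\varphi_1}$ and $M_\tau=\chi e^{i\tau\varphi_2}$, with associated vectors $k$ and $l$. It gives
\begin{equation}\label{s2}
\Gamma Y(k)-\Gamma Y(l)\sim_{k+l}X\qquad\text{for all }k,l\in\CC^3 .
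\end{equation}

Put $l=0$ and let $k$ be generic. By (F1), $\Gamma Y(k)=\rho X+k\odot\lambda$ for some $\rho$ and $\lambda$. That is,
\[
Y(k)=\rho P+\tfrac12(k\cdot\lambda)\mathbf 1-k\odot\lambda .
\]
Now (\ref{s1}) reads $\rho Pk=\frac12(k\cdot k)\lambda$. Hence, for some number $f(k)$,
\begin{equation}\label{s3}
\Gamma Y(k)=f(k)\big(\tfrac12(k\cdot k)X+k\odot Pk\big).
\end{equation}

Next let the pair $k,l$ be generic. On the plane $(k+l)^\perp$ we have $v\cdot l=-v\cdot k$. By (\ref{s2}) and (\ref{s3}), the quadratic form
\[
(v\cdot k)\;\Big(v\cdot P\big(f(k)k+f(l)l\big)\Big)
\]
is a multiple of $X(v,v)$ on this plane. It vanishes at $v=k\times l$, where $X(v,v)\neq0$. So it vanishes on the whole plane, and
\[
f(k)k+f(l)l\in\CC\,P^{-1}(k+l).
\]
Since $P$ is not a multiple of $\mathbf 1$, a generic vector is not an eigenvector of $P$. The vectors $k$, $l$ and $P^{-1}(k+l)$ are therefore generically independent. This forces $f(k)=0$. Thus $Y=0$, a contradiction.

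So $\ell_N=NW$ on $O$ for a fixed matrix field $W$. Then $\dv\ell_N=0$ gives $W_{ij}B^a_j\partial_aN=0$ for all $N$. Hence $W=0$, and $L=0$ on $O$.

\paragraph{Step 3: points where $E$ is proportional to $B$.}
Suppose now that the algebra closes throughout $\cU$. Suppose also that $P=\psi\mathbf 1$ on an open set $\mathcal V\times O'\subset\cU\times\Sigma$, with $O'$ connected. The equation $\dv P=0$ and the Bianchi identity make $\psi$ constant on $O'$, for every $A\in\mathcal V$. So $q=-3\psi^2$, $\delta_\eta q$, $\kappa$ and $L\eta$ are all constant on $O'$.

Take two points $x\neq x'$ of $O'$, and a cutoff $\chi$ equal to $1$ near $x$ and to $0$ near $x'$. Since $L$ is local,
\[
L\eta(x)=L(\chi\eta)(x)=L(\chi\eta)(x')=0 .
\]
Together with Step 2, this proves (\ref{wedge}) for \emph{all} $\eta,\eta'$ on a dense subset of $\cU\times\Sigma$. By continuity it holds everywhere, and so $L=0$.

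\paragraph{Step 4: consequences of $L=0$.}
Take $\eta=\iota_\xi F$ in (\ref{L}). Since $\delta_\eta S=0$, we get $\partial_aq=0$. If $L=0$ throughout $\cU$, then $q$ is a single number for each $A$, with $dq=\kappa\,dS$ and $dS\neq0$. So $q$ is locally a function of $S$.

Conversely, if $\delta_\eta q=\kappa\,\delta_\eta S$, then $y_N$ is a multiple of $P$. Then $\Omega$ is a multiple of $X$, and (\ref{cl}) holds. We have proved the main result.

\begin{theorem}\label{T1}
(a) The algebra closes at every $A\in\cU$ if and only if, locally on $\cU$,
\begin{equation}\label{main}
\boxed{\ Q=q(S)\,\det B\ }
\end{equation}
for a function $q$ of one variable.

(b) Let $A\in\cU$ be such that $E[A]$ is not proportional to $B$ at the points of a dense subset of $\Sigma$. The algebra closes at $A$ if and only if $\delta_\eta q(x)=\kappa(x)\,\delta_\eta S$ for some function $\kappa$ and all $\eta$. In particular, it fails to close at $A$ whenever $Q/\det B$ is not constant on $\Sigma$.
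\end{theorem}

\section{First class quantum potentials}

The constraints are \emph{first class} if, near the surface $z=0$,
\[
\{H_Q(N),H_Q(M)\}=H_Q(K/b)+C(\zeta)+G(\lambda),
\]
with $K,\zeta,\lambda$ depending smoothly on $(A,E)$. Assume this, fix $A,N,M$, and let $z$ be symmetric. By (\ref{HQ}) and (\ref{alg}),
\begin{equation}\label{fc}
\int\Omega\cdot z=\int K(z)\big(X\cdot z+\sigma(z)\big)-\int\lambda(z)\cdot\dv z .
\end{equation}
The first derivative at $z=0$ gives $\Omega=K(0)X+\cD\lambda(0)$.

Take the second derivative at $z=0$ in the directions $z^\tau$ and $z^{-\tau}$ of (\ref{test}). The derivative of $K$ drops out, because $z^{\pm\tau}\cdot X=0$. The derivative of $\lambda$ is a continuous linear map, so it grows at most polynomially in $\tau$. It multiplies $\dv z^{\pm\tau}=O(\tau^{-m})$. For large $m$, the limit $\tau\to\infty$ leaves
\[
\int K(0)\,\sigma(z_0)=0 .
\]

At a given point choose $p$ with $p\cdot p\ne0$ and with $X\ne0$ on $p^\perp$. The symmetric matrices with $z_0p=0$ form a three--dimensional space. On it $\sigma$ is a $2\times2$ determinant, which is a nondegenerate quadratic form. So $\sigma$ cannot vanish on the two--dimensional subspace $z_0\cdot X=0$. Since $z_0$ may be multiplied by any cutoff, $K(0)=0$. Thus first class constraints close tangentially.

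Next suppose that the algebra closes tangentially throughout $\cU$. By Theorem~\ref{T1}, $q=q(S)$ locally, and so
\[
\Omega=q'(S)\,b\,\big(M\cB(N)-N\cB(M)\big)X .
\]
Take $N$ vanishing near $x$, with $\cB(N)\ne0$, and take $M_\tau=\chi e^{i\tau\varphi}$. The last statement of the lemma shows that $q'(S)X$ vanishes on every plane $p^\perp$. Hence $q'=0$.

Finally, if $q$ is constant then $\Omega=0$, and (\ref{alg}) is first class. This gives the second result.

\begin{theorem}\label{T2}
The following are equivalent:
(i) the constraints are first class;
(ii) the algebra closes tangentially throughout $\cU$;
(iii) $Q=c\det B$ for a constant $c$.
\end{theorem}

The Hamiltonians $H+c\,\cB$ belong to the known family of neighbours of general relativity \cite{Bengtsson,Peldan,Krasnov}, and the fact that they are first class is not new. The content of Theorem~\ref{T2} is the converse, for nonlocal $Q$. By (\ref{xi}), their structure function is $E^a_iE^b_i-cB^a_iB^b_i$, which is the classical one only for $c=0$.

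\section{Equations of motion and examples}

Suppose that (\ref{main}) holds. We omit the shift and gauge terms, which keep their classical form. By (\ref{hess}), a quantum trajectory obeys
\[
\dot A=\frac{\delta H(N)}{\delta E},\qquad
\dot E=-\frac{\delta H(N)}{\delta A}-q\,\frac{\delta\cB(N)}{\delta A}-q'\,\cB(N)\,E .
\]
Since $H$ is quadratic in $E$, we also have $\dot S=2H(N)=-2q\,\cB(N)$. Define $\mu(t)$ by $\dot\mu=-q'\cB(N)\mu$ and $\mu(0)=1$. Then $c=q/\mu^2$ is constant in time. The pair $(A,E/\mu)$ satisfies the constraints and Hamilton's equations of $H+c\,\cB$, with lapse $\mu N$.

So when the algebra closes, \emph{every quantum trajectory is a classical solution of $H+c\,\cB$, up to a spatially constant rescaling of the triad and of the lapse.}

Both closure and its failure occur for exact solutions of the regularized constraints. Work in the real theory with the ordering of \cite{SS}, in which the two functional derivatives act first. Split their points with any smooth kernel that vanishes near the diagonal. This implements DeWitt's rule $\delta(0)=0$ \cite{DeWitt}. The Hessian of a local functional $I$ is supported on the diagonal. So if $I$ is invariant,
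\[
\Psi=1+iI,\qquad S=\hbar\arctan I
\]
solves all the constraints, for every such kernel and every background used to build it. These simple states serve only as illustrations.

If $I$ is the Chern--Simons functional, normalized by $\delta I/\delta A=B$, then
\[
Q=-3\hbar^2\cos^4(S/\hbar)\,\det B .
\]
This potential is nonlocal and is not first class, yet the algebra closes.

Now take $I=\int\sqrt b$ on $\Sigma=S^3$. Closure is unchanged when $S$ is replaced by a function of $S$ with nonzero derivative, so we may test it with $S=I$. Then $q$ is local and $\kappa=0$. By Theorem~\ref{T1}, closure on a connected open set would force $q$ to be constant there.

Let $e$ be the Maurer--Cartan form and put $A=te$ with $t>1$. Then $B$ is $t^2-t$ times the densitized frame dual to $e$, and $I$ is proportional to $(t^2-t)^{3/2}$. By symmetry $P=\psi\mathbf 1$. Differentiating $I$ with respect to $t$ gives
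\[
\psi=\frac{2t-1}{2\sqrt{t^2-t}},\qquad q=-3-\frac{3}{4(t^2-t)} .
\]
The fields are nondegenerate and $q$ is not constant. So every neighbourhood of $te$ contains connections at which the algebra fails to close.

\section{Closure in terms of old variables}

The same method applies to real Lorentzian geometrodynamics with any cosmological constant $\Lambda$. Let $S$ be a diffeomorphism invariant functional on an open set of Riemannian metrics $h$. Write $\delta_\eta S=\int\sqrt h\,\pi\cdot\eta$. We assume that $\pi$ is a smooth field depending smoothly on $h$, that it vanishes nowhere, and that it is invertible on a dense subset of $\Sigma$.

In this section the lapse is a scalar, and
\[
\Gamma y=y-\tfrac12(\tr y)h,\qquad \Gamma^{-1}y=y-(\tr y)h,\qquad X=\Gamma\pi,\qquad \cD\lambda=\nabla\odot\lambda .
\]
The evolution is $v_N=2NX$. With $\cR$ the scalar curvature, the Hamilton--Jacobi equation is
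\[
\pi\cdot\Gamma\pi+u=0,\qquad u=-\cR+2\Lambda+Q/\sqrt h .
\]
Closure means that $[v_N,v_M]$ is an evolution plus a diffeomorphism.

Define $y_N$ by $\int\sqrt h\,N\delta_\eta u=\int\sqrt h\,y_N\cdot\eta$, and put $\Omega=\Gamma(My_N-Ny_M)$. The kinetic term and $\sqrt h$ contain no derivatives of $h$. So the bracket of two Hamiltonians is $2\int\Omega\cdot\Pi$, where $\Pi$ is the momentum density. As in Section 3, it follows that
\[
[v_N,v_M]=-2\Omega,\qquad \int\sqrt h\,\Omega\cdot\pi=0 ,
\]
and closure is again equation (\ref{cl}). The identities (\ref{ward}) are replaced by
\begin{equation}\label{ward2}
-2\nabla\cdot y_N=N\nabla u .
\end{equation}

Assume closure at $h$. The lemma holds with $p=d\varphi$ in an orthonormal frame. In Step 1 we find $y_N=\kappa_N\pi$ and $\pi^{ab}\partial_b\kappa_N=0$ outside $\supp N$, so $\kappa_N$ is again locally constant. Hence
\[
\delta_\eta u=\kappa\,\delta_\eta S+L\eta
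\]
with $L$ a differential operator. If its order is $r\ge1$, the principal symbol of its transpose $L^\dagger$ obeys (\ref{s1}) and (\ref{s2}).

For generic $k$, (F1) now gives $Y(k)=\rho\pi+k\odot\lambda-(k\cdot\lambda)h$. Then $k\cdot Y(k)k=\rho\,\pi(k,k)$, so $\rho=0$. Equation (\ref{s1}) gives $\lambda=f(k)k$, that is, $\Gamma Y(k)=f(k)\,k\otimes k$. By (\ref{s2}), the form $(f(k)-f(l))(v\cdot k)^2$ is a multiple of $X(v,v)$ on $(k+l)^\perp$. Evaluating at $v=k\times l$ shows that $f(k)=f(l)$, so $f$ is constant.

Therefore $r\le2$, and the second order symbol is $\alpha(x)\big(k\otimes k-(k\cdot k)h\big)$ for a smooth function $\alpha$. This is $\alpha$ times the symbol of
\[
\delta_\eta\cR=\nabla^a\nabla^b\eta_{ab}-\Delta\tr\eta-\mathrm{Ric}\cdot\eta .
\]
So $L_1=L-\alpha\,\delta\cR$ has order at most one. Put $w=N\nabla M-M\nabla N$ and $\kappa(N)=\int\sqrt h\,N\kappa$. Using $\Gamma(\nabla\nabla f-h\Delta f)=\nabla\nabla f$, we obtain
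\begin{equation}\label{om2}
\Omega=\big(M\kappa(N)-N\kappa(M)\big)X-\cD(\alpha w)-\nabla\alpha\odot w+\Gamma\big(ML_1^\dagger N-NL_1^\dagger M\big).
\end{equation}

Let $Y_1$ be the first order symbol of $L_1^\dagger$. Apply the lemma with $r=1$ to the sum of the last two terms of (\ref{om2}). It gives
\[
\nabla\alpha\odot(k-l)+\Gamma Y_1(k-l)\sim_{k+l}X .
\]
The vectors $k-l$ and $k+l$ can be varied independently. So by (F2),
\[
Y_1(k)=\rho(k)\pi-\nabla\alpha\odot k+(k\cdot\nabla\alpha)h
\]
with $\rho$ linear in $k$. Equation (\ref{ward2}) and the covariance of $\cR$ give
\begin{equation}\label{ward3}
-2\nabla\cdot L_1^\dagger N=N(\nabla u-\alpha\nabla\cR),
\end{equation}
and hence $Y_1(k)k=0$. Contracting with $k$ gives $\rho=0$. What remains is $(k\cdot k)\nabla\alpha=(k\cdot\nabla\alpha)k$ for all $k$. So $\alpha$ is constant and $Y_1=0$.

Thus $L_1^\dagger N=NW$ for a fixed tensor $W$. The terms in $\nabla N$ in (\ref{ward3}) force $W=0$, and then $\nabla(u-\alpha\cR)=0$. We have found
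\begin{equation}\label{pt}
\delta_\eta u=\alpha\,\delta_\eta\cR+\kappa\,\delta_\eta S,\qquad u=\alpha\cR+\beta ,
\end{equation}
with $\alpha$ and $\beta$ constant on $\Sigma$. Conversely, (\ref{pt}) implies closure by (\ref{om2}).

Now let the algebra close on an open set of metrics whose scalar curvature is not constant. Then $\alpha$ and $\beta$ are smooth functionals, since they are fixed by the values of $u$ and $\cR$ at two points. The two equations (\ref{pt}) give
\[
\cR\,\delta_\eta\alpha+\delta_\eta\beta=\kappa\,\delta_\eta S .
\]
So $\alpha$ and $\beta$ are locally functions of $S$, and $\kappa=\alpha'\cR+\beta'$.

Insert (\ref{om2}) into $\int\sqrt h\,\Omega\cdot\pi=0$, and use $\nabla\cdot\pi=0$ and $X\cdot\pi=-u$. The result is $\kappa(N)u(M)=\kappa(M)u(N)$, where $u(N)=\int\sqrt h\,Nu$. So $\kappa$ and $u$ are linearly dependent, which means $\alpha\beta'=\beta\alpha'$. We have proved the following.

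\begin{theorem}\label{T3}
The algebra closes at a metric $h$ if and only if (\ref{pt}) holds at $h$. On an open set of metrics with nonconstant scalar curvature, it closes if and only if locally $u=\alpha(S)\cR+\beta(S)$. In that case $\alpha\beta'=\beta\alpha'$. Hence, near any metric at which $u\not\equiv0$,
\[
u=\gamma(S)\,(\alpha_0\cR+\beta_0)
\]
with constants $\alpha_0,\beta_0$ and $\gamma>0$.
\end{theorem}

The functional $S_0$ defined by $dS_0=\gamma^{-1/2}dS$ then solves a classical Hamilton--Jacobi equation with a cosmological term. It is the equation of Lorentzian, Euclidean or ultralocal gravity, according as $\alpha_0$ is negative, positive or zero. The quantum trajectories are those of $S_0$, with the lapse multiplied by $\gamma^{1/2}$. In particular, the nonlocal potentials $\gamma(S)$ of \cite{PS1} violate Dirac's algebra but are path independent in the sense used here.

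\section{Conclusion}

The bracket of two quantum Hamiltonians vanishes on the trajectories for every wavefunctional. Its derivative transverse to the guidance surface is what decides whether the evolution depends on the slicing. We have computed this derivative and solved the resulting condition. In the new variables, the algebra closes exactly for $Q=q(S)\det B$, and it is first class exactly for constant $q$. In both sets of variables, closure reduces the trajectories to rescaled solutions of a classical theory. Every other quantum potential makes the causal evolution depend on the slicing. These statements use only the phase of the wavefunctional, so they hold for every ordering and regulator that yields a phase with the assumed properties.

We have treated vacuum gravity on a closed manifold, and path independence only in its infinitesimal form. In the new variables we have taken $\Lambda=0$, as in \cite{SS}, and have not imposed the Lorentzian reality conditions. Matter couplings are not covered. Neither are states with distributional gradients, such as single Wilson loops and spin networks.

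\begin{thebibliography}{99}
\bibitem{Bohm} D. Bohm, Phys. Rev. \textbf{85}, 166 and 180 (1952).
\bibitem{SSold} A. Shojai and F. Shojai, \emph{Constraints algebra and equations of motion in Bohmian interpretation of quantum gravity}, gr-qc/0311076.
\bibitem{Ashtekar} A. Ashtekar, Phys. Rev. D \textbf{36}, 1587 (1987).
\bibitem{SS} F. Shojai and A. Shojai, \emph{Constraint algebra in causal loop quantum gravity}, gr-qc/0409035.
\bibitem{PS2} N. Pinto-Neto and E. S. Santini, \emph{The consistency of causal quantum geometrodynamics and quantum field theory}, gr-qc/0009080.
\bibitem{Shtanov} Yu. Shtanov, \emph{On pilot wave quantum cosmology}, gr-qc/9503005.
\bibitem{PS1} N. Pinto-Neto and E. S. Santini, Phys. Rev. D \textbf{59}, 123517 (1999), gr-qc/9811067.
\bibitem{DS} D. D\"urr and W. Struyve, \emph{Quantum Einstein equations}, arXiv:2003.03839.
\bibitem{HKT} S. A. Hojman, K. Kucha\v r and C. Teitelboim, Ann. Phys. \textbf{96}, 88 (1976).
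\bibitem{FM} S. Farkas and E. J. Martinec, \emph{Gravity from the extension of spatial diffeomorphisms}, arXiv:1002.4449.
\bibitem{Bengtsson} I. Bengtsson, Phys. Lett. B \textbf{254}, 55 (1991).
\bibitem{Peldan} P. Peld\'an, \emph{Actions for gravity, with generalizations: a review}, gr-qc/9305011.
\bibitem{Krasnov} K. Krasnov, Phys. Rev. Lett. \textbf{100}, 081102 (2008), arXiv:0711.0090.
\bibitem{Teitelboim} C. Teitelboim, Ann. Phys. \textbf{79}, 542 (1973).
\bibitem{CDJ} R. Capovilla, T. Jacobson and J. Dell, Phys. Rev. Lett. \textbf{63}, 2325 (1989).
\bibitem{Rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw--Hill (1991).
\bibitem{Peetre} J. Peetre, Math. Scand. \textbf{7}, 211 (1959); \textbf{8}, 116 (1960).
\bibitem{DeWitt} B. S. DeWitt, Phys. Rev. \textbf{160}, 1113 (1967).
\end{thebibliography}
\end{document}
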